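# Sequential importance sampling for random matchings in linear hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kahn conjectured that a uniformly random matching in a $d$-regular linear $k$-uniform hypergraph on $n$ vertices misses each vertex with probability asymptotic to $d^{-1/k}$. Kahn and Kim conjectured that its size has variance asymptotic to $n/(k^2d^{1/k})$. Lee showed that the first conjecture can fail at individual vertices. We prove three results.

First, Kahn's conjecture holds at almost every vertex of every such hypergraph, with no relation between $n$ and $d$. This determines the mean size of the matching. The proof bounds the KL-divergence of a scaled sequential sampler.

Second, the conjectured variance is always an asymptotic lower bound, and the variance formula is correct for matchings of activity at most $1/(k-1)$.

Third, the variance conjecture itself is false for every $k\ge7$.

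## 1. Introduction

A hypergraph is *linear* if any two edges share at most one vertex. Let $H$ be a $d$-regular linear $k$-uniform hypergraph on $n$ vertices. For an *activity* $\lambda>0$, put
$$Z=\sum_M\lambda^{|M|},\qquad \nu(M)=\lambda^{|M|}/Z,$$
where $M$ ranges over all matchings of $H$. The case $\lambda=1$ is the uniform distribution. Let $U$ be the set of vertices missed by $M\sim\nu$, and let $\pi(v)=\mathbb P(v\in U)$.

For $\lambda=1$ and fixed $k$, Kahn [10] and Kahn and Kim [12] conjectured that, as $d\to\infty$ and uniformly in $H$,
$$\pi(v)\sim d^{-1/k}\ \text{ for all }v,\qquad\qquad \operatorname{Var}|M|\sim\frac{n}{k^2d^{1/k}}.\tag{1}$$
Both statements are true for graphs [12]. For $k\ge3$, Lee [15] constructed hypergraphs in which the first fails at some vertices. This left open whether it holds at a typical vertex, whether its consequence $\mathbb E|U|\sim nd^{-1/k}$ holds in general, and whether the variance formula holds.

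The strongest earlier result is also due to Lee [16], who proved $\mathbb E|U|\sim nd^{-1/k}$ under the extra hypothesis $d\ge n^\varepsilon$. Without that hypothesis, the best bound recorded in [16] is Gupta's $\mathbb E|U|=O(n\log\log d/\log d)$. Our first theorem answers the first two questions.

**Theorem 1.1.** *Fix $k\ge3$ and $\lambda>0$. For every $d$-regular linear $k$-uniform hypergraph on $n$ vertices with $d\ge2$,*
$$\log Z=\frac nk\big(\log(\lambda d)-k+1\big)+n(\lambda d)^{-1/k}+O\big(nd^{-1/(k-1)}\log^2d\big),\tag{2}$$
$$\frac1n\sum_v\Big|(\lambda d)^{1/k}\pi(v)-1\Big|=O\big(d^{-1/(2k(k-1))}\log d\big).\tag{3}$$
*The implied constants depend only on $k$ and $\lambda$.*

Thus $\pi(v)\sim(\lambda d)^{-1/k}$ outside a polynomially small fraction of the vertices, and $\mathbb E|U|\sim n(\lambda d)^{-1/k}$. By [15], the exceptional set cannot be removed.

The second theorem concerns the variance. Let $\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$.

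**Theorem 1.2.** *Fix $k\ge3$ and $\lambda>0$. In (a) and (b), $o(1)\to0$ as $d\to\infty$, uniformly over $d$-regular linear $k$-uniform hypergraphs.*

*(a) $\operatorname{Var}|M|\ge(1-o(1))\,n(\lambda d)^{-1/k}/k^2$.*

*(b) If $\lambda\le1/(k-1)$, then $\operatorname{Var}|M|=(1+o(1))\,n(\lambda d)^{-1/k}/k^2$.*

*(c) Let $k\ge4$ and $\lambda>\lambda_c(k-1)$. For every large $d$ coprime to $k$, there are $c>0$ and arbitrarily large $d$-regular linear $k$-uniform hypergraphs with $\operatorname{Var}|M|\ge cn^2$.*

Since $\lambda_c(\Delta)<1$ for $\Delta\ge6$, part (c) disproves the Kahn–Kim variance conjecture for all $k\ge7$. Since $\lambda_c(k-1)\sim e/k$, parts (b) and (c) locate the onset of failure within a factor tending to $e$. For $\lambda=1$ and $3\le k\le6$ we prove only the lower bound, and the upper bound remains open.

The method comes from Alimohammadi, Diaconis, Roghani and Saberi [1]. They scale a matrix to be doubly stochastic and use the scaled entries to build a perfect matching in random order. They then bound the KL-divergence of this sampler by playing a Bregman-type estimate against the Van der Waerden inequality. We scale a hypergraph in the same way, treating an uncovered vertex as an edge of size one. There is no Van der Waerden inequality for hypergraphs, so we replace it by a divergence bound in the opposite direction. Our sampler removes every vertex at exactly the same rate. Its analysis therefore needs only second moments and no union bound, which is why $n$ can be arbitrary.

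Section 2 gives background. Section 3 describes the sampler and proves Theorem 1.1. Section 4 applies these estimates to the variance and proves Theorem 1.2. Appendix A constructs the gadgets used in the counterexample.

## 2. Notation and Background

### 2.1. Hypergraph Notation

All hypergraphs are linear and $k$-uniform with $k\ge3$, and $V$ is the vertex set. A *block* is an edge or a single vertex. A matching $M$ determines a partition $\bar M$ of $V$ into blocks, namely the edges of $M$ and the vertices of $U$. An edge is *free* if it is contained in $U$. Implied constants may depend on $k$ and $\lambda$.

### 2.2. Background on Importance Sampling

We build $\bar M$ in continuous time, with the clock $u$ running from $1$ down to $0$. Let $V_u$ be the set of vertices not removed before time $u$. Each block $b\subseteq V_u$ is selected at a rate $q_b(u)$, which may depend on the past, and its vertices are then removed. We set $q_b(u)=0$ if $b\not\subseteq V_u$.

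An outcome consists of a matching $M$ and the selection times $\mathbf u=(u_b)_{b\in\bar M}$. It has density
$$p(M,\mathbf u)=\prod_{b\in\bar M}q_b(u_b)\,\exp\Big(-\int_0^1\sum_bq_b(u)\,du\Big).\tag{4}$$
Write $u_v$ for the time of the block containing $v$, so that $V_u=\{v:u_v\le u\}$.

The target distribution $\tilde\nu$ draws $M\sim\nu$ and gives its blocks independent uniform times. Its density is $\lambda^{|M|}/Z$. Both divergences between $p$ and $\tilde\nu$ are nonnegative, so
$$\mathbb E_p\big[|M|\log\lambda-\log p\big]\ \le\ \log Z\ \le\ \mathbb E_{\tilde\nu}\big[|M|\log\lambda-\log p\big].\tag{5}$$

### 2.3. Background on Random Matchings

Exposure in random order goes back to Radhakrishnan's proof of Bregman's theorem [19]. It was used for hypergraph matchings by Luria [17], and with fractional weights by Anari and Rezaei [3] and in [1]. Discarding vertices to equalize survival probabilities is a standard device in nibble arguments, as in Alon, Kim and Spencer [2].

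Bennett and Frieze [4] obtained the first term of (2), with error $o(n)$, under a codegree condition involving $n$. Lee [16] obtained the second term, with error $o(nd^{-1/k})$, when $d\ge n^\varepsilon$. Lee's theorem also covers some nonlinear hypergraphs, which we do not treat. The variance bound proved there is $o(n^2d^{-2/k})$.

Lemma 4.2 is a Bochner-type identity of the kind developed in [5, 14]. The activity $1/(k-1)$ corresponds to the least-eigenvalue criterion for rapid mixing in [6].

The counterexample combines three known ideas: Lee's tree recursion [15], the encoding of independent sets as matchings of a dual hypergraph (see [13]), and gadgets with nearly equal weights but different derivatives [9].

## 3. An SIS Algorithm for Counting Matchings

### 3.1. Algorithm for General Linear Hypergraphs

For now $H$ need not be regular. Given positive numbers $x_v$, put $w_{\{v\}}=x_v$ and $w_e=\lambda\prod_{v\in e}x_v$. We call $(x_v)$ a *scaling* if
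$$\sum_{b\ni v}w_b=1\qquad\text{for all }v.\tag{6}$$
These are the critical point equations of
$$F=\sum_bw_b-\sum_v(1+\log x_v),$$
which is strictly convex and coercive in the variables $\log x_v$. So there is a unique scaling, and from now on $F$ denotes the value at it.

Choose $\tau\in(0,1]$ such that $w_e\le\tau^{k-1}$ for all edges, and put
$$\xi=\min_vx_v,\qquad \mathcal E=n\tau\log(e/\tau)\log(e/\xi).$$

**Algorithm 1.** Start with $V_1=V$. At time $u$:

1. For $v\in V_u$, compute the load $L_v=u^{1-k}\sum_{e:\,v\in e\subseteq V_u}w_e$.
2. For each edge $e\subseteq V_u$, set $w_e(u)=u^{1-k}w_e\prod_{v\in e}\min\{1,1/L_v\}$.
3. For $v\in V_u$, set $x_v(u)=1-\sum_{e:\,v\in e\subseteq V_u}w_e(u)$.
4. Select each such edge $e$ at rate $w_e(u)/u$, and each singleton $\{v\}$ at rate $x_v(u)/u$.

Step 2 ensures that $x_v(u)\ge0$. By Step 3, each remaining vertex is removed at rate exactly $1/u$, so each $u_v$ is uniform on $(0,1)$. Let $\mu$ be the law of the outcome.

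The next two lemmas are proved in Section 3.2. The first bounds the divergence of the algorithm.

**Lemma 3.1.** $D_{KL}(\mu\|\tilde\nu)\le\log Z-F+O(\mathcal E)$.

The second is the Bregman-type estimate. It allows the rates of the singletons to be perturbed.

**Lemma 3.2.** *Let $s\in(0,1]$, and let each $h_v$ be a bounded function of the blocks with times greater than $s$. Then*
$$\log Z+\mathbb E_{\tilde\nu}\sum_{v\in V_s}\Big[h_v\mathbf 1_{v\in U}-x_v(e^{h_v}-1)\Big]\le F+2n\tau.$$

**Corollary 3.3.** *We have $|\log Z-F|=O(\mathcal E)$ and $D_{KL}(\mu\|\tilde\nu)=O(\mathcal E)$. If $g_v\in[-1,1]$ are functions of the blocks with times greater than $s$, and $0<t\le1$, then*
$$\mathbb E_{\tilde\nu}\sum_{v\in V_s}g_v(\mathbf 1_{v\in U}-x_v)\le t\sum_vx_v+O(\mathcal E/t).\tag{7}$$

*Proof.* Lemma 3.1 gives $\log Z\ge F-O(\mathcal E)$. Lemma 3.2 with $h=0$ gives $\log Z\le F+2n\tau$. This proves the first sentence. For (7), take $h_v=tg_v$ and use $e^h-1\le h+h^2$ for $|h|\le1$. ∎

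*Proof of Theorem 1.1.* We may assume that $d$ is large. In the regular case the scaling is constant, $x_v=x$, where $x+\lambda dx^k=1$. Hence
$$x=(\lambda d)^{-1/k}\big(1+O(d^{-1/k})\big),\qquad w_e=(1-x)/d.$$
Take $\tau=d^{-1/(k-1)}$, so that $\mathcal E=O(nd^{-1/(k-1)}\log^2d)$. Since $-k\log x=\log(\lambda d)-\log(1-x)$,
$$\frac Fn=-\log x-\Big(1-\frac1k\Big)(1-x)=\frac{\log(\lambda d)-k+1}k+x+O(x^2).$$
Corollary 3.3 now gives (2).

Put $t=d^{-1/(2k(k-1))}\log d$. Then $\mathcal E=O(t^2nx)$, and (7) becomes
$$\mathbb E_{\tilde\nu}\sum_{v\in V_s}g_v(\mathbf 1_{v\in U}-x)\le O(tnx).\tag{8}$$
Taking $s=1$ and $g_v=\operatorname{sign}(\pi(v)-x)$ proves (3). ∎

**Example 1 (partial transversals).** The partial transversals of a Latin square of order $m$ are the matchings of an $m$-regular linear 3-uniform hypergraph on $3m$ vertices. Their number is therefore
$$(m/e^2)^m\exp\big(3m^{2/3}+O(m^{1/2}\log^2m)\big),$$
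which sharpens the error $o(m^{2/3})$ in [16]. By (3), in every Latin square almost every row is missed with probability $(1+o(1))m^{-1/3}$.

**Example 2 (edge colorings).** Let $G$ be a $d$-regular simple graph of any order. Its proper partial edge colorings with $d$ colors are the matchings of the hypergraph with edges $\{yz,(y,c),(z,c)\}$, where $yz\in E(G)$ and $c$ is a color. This hypergraph is linear and $d$-regular, and it has $3|E(G)|$ vertices. So in a uniformly random partial coloring, almost every edge of $G$ is uncolored with probability $(1+o(1))d^{-1/3}$.

### 3.2. Bounding the KL-divergence

Both proofs compare the rates with $q_b^*(u)=w_bu^{-|b|}$. Since $\bar M$ is a partition, every outcome satisfies
$$\sum_{b\in\bar M}\log q_b^*(u_b)=|M|\log\lambda+\sum_v\log x_v+\sum_v\log(1/u_v).\tag{9}$$
Under both $\mu$ and $\tilde\nu$, the last sum has expectation $n$.

*Proof of Lemma 3.2.* For blocks inside $V_u$, use the rates
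$$q_e(u)=w_e\max\{u,\tau\}^{-k},\qquad q_{\{v\}}(u)=\frac{x_v}u\exp(h_v\mathbf 1_{u\le s}).$$
We evaluate the logarithm of (4) under $\tilde\nu$. Since $\int_0^1-\log\max\{u,\tau\}\,du=1-\tau$, equation (9) gives
$$\mathbb E\sum_{b\in\bar M}\log q_b(u_b)\ge\mathbb E|M|\log\lambda+\sum_v(1+\log x_v)-n\tau+\mathbb E\sum_{v\in U\cap V_s}h_v.$$

To bound the integral in (4), condition on $M$. By linearity, the vertices of an edge $e\notin M$ lie in $k$ different blocks of $\bar M$. So $e\subseteq V_u$ with probability $u^k$, and $e$ contributes at most $w_e$. An edge $e\in M$ lies in $V_u$ with probability $u$, and contributes
$$w_e\int_0^1u\max\{u,\tau\}^{-k}du\le\tfrac32w_e\tau^{2-k}\le\tfrac32\tau.$$
There are at most $n/3$ such edges.

The singleton $\{v\}$ would contribute exactly $x_v$ if $h_v$ were zero. Given $M$ and the blocks with times greater than $s$, a vertex of $V_s$ lies in $V_u$ with probability $u/s$ for $u\le s$. So the perturbation adds $\mathbb E[\mathbf 1_{v\in V_s}x_v(e^{h_v}-1)]$. In total,
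$$\mathbb E\int_0^1\sum_bq_b(u)\,du\le\sum_bw_b+\frac{n\tau}2+\mathbb E\sum_{v\in V_s}x_v(e^{h_v}-1).$$
Substitute these two bounds into the right inequality of (5). ∎

For Lemma 3.1, we first show that the singleton weights in Algorithm 1 stay close to their initial values on average.

**Lemma 3.4.** *Under $\mu$,*
$$D:=\mathbb E\int_0^1\sum_{v\in V_u}|x_v(u)-x_v|\,\frac{du}u=O\big(n\tau\log(e/\tau)\big).$$

*Proof.* The range $u<\tau$ contributes at most $n\tau$, because $\mathbb E|V_u|=nu$. Let $u\ge\tau$ and put $\sigma(u)=(\tau/u)^{k-1}\le1$. Every edge weight $w_e(u)$ is at most $\sigma(u)$.

Let $S$ be a set of at most $2k$ vertices. While $S\subseteq V_u$, a block meeting $S$ is selected at rate
$$\frac1u\Big(|S|-\sum_{e\subseteq V_u}(|e\cap S|-1)_+\,w_e(u)\Big).$$
Each pair in $S$ lies in at most one edge, so the inner sum is between $0$ and $\binom{|S|}2\sigma(u)$. Integrating the rate gives
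$$u^{|S|}\le\mathbb P(S\subseteq V_u)\le u^{|S|}\big(1+O(\sigma(u))\big).\tag{10}$$

Put $\rho_v=1-x_v=\sum_{e\ni v}w_e$. Two distinct edges through $v$ cover $2k-1$ vertices. Hence (10) gives
$$\mathbb E[\mathbf 1_{v\in V_u}L_v]\ge u\rho_v,$$
$$\mathbb E[\mathbf 1_{v\in V_u}L_v^2]\le\Big(u\rho_v^2+u^{2-k}\sum_{e\ni v}w_e^2\Big)\big(1+O(\sigma(u))\big)\le u\rho_v^2+O(u\sigma(u)).$$
Therefore $\mathbb E[\mathbf 1_{v\in V_u}(L_v-\rho_v)^2]=O(u\sigma(u))$. By Cauchy–Schwarz and $k\ge3$,
$$\mathbb E\big[\mathbf 1_{v\in V_u}|L_v-\rho_v|\big]=O\big(u\sqrt{\sigma(u)}\big)=O(\tau).\tag{11}$$

The total edge weight lost in Step 2 satisfies
$$\sum_{e\subseteq V_u}\big(u^{1-k}w_e-w_e(u)\big)\le\sum_{e\subseteq V_u}u^{1-k}w_e\sum_{v\in e}(1-1/L_v)_+=\sum_{v\in V_u}(L_v-1)_+.$$
Since $\rho_v\le1$, it follows that
$$\sum_{v\in V_u}|x_v(u)-x_v|\le(k+1)\sum_{v\in V_u}|L_v-\rho_v|.$$
By (11), the range $u\ge\tau$ contributes $O(n\tau\log(1/\tau))$. ∎

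*Proof of Lemma 3.1.* The expected integral of the total rate is the expected number of selected blocks. So (4) and (9) give
$$D_{KL}(\mu\|\tilde\nu)=\log Z+\sum_v(1+\log x_v)-\mathbb E|\bar M|+\mathbb E\sum_{b\in\bar M}\log\frac{q_b(u_b)}{q_b^*(u_b)}.\tag{12}$$

Edges have $q_e\le q_e^*$, so their contribution to the last term is at most zero. The singletons contribute
$$\mathbb E\int_0^1\sum_{v\in V_u}x_v(u)\log\frac{x_v(u)}{x_v}\,\frac{du}u\le D\log(e/\xi),$$
because $y\log(y/x)\le(y-x)_+\log(e/x)$ for $0\le y\le1$ and $0<x\le1$.

Finally,
$$\mathbb E|U|=\mathbb E\int_0^1\sum_{v\in V_u}x_v(u)\,\frac{du}u\ge\sum_vx_v-D.$$
We have $|\bar M|=n/k+(1-1/k)|U|$, while (6) gives $\sum_bw_b=n/k+(1-1/k)\sum_vx_v$. Hence $\mathbb E|\bar M|\ge\sum_bw_b-D$. Substitute these bounds into (12) and apply Lemma 3.4. ∎

## 4. Applications to the Variance

In this section $H$ is $d$-regular, $x$ is its constant scaling, and $M\sim\nu$.

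### 4.1. Counting Free Edges at a Vertex

Let $M_v$ be $M$ with the edge covering $v$ removed, if there is one. Let $Y_v$ be $\lambda$ times the number of edges through $v$ that are free in $M_v$. Then
$$\mathbb P(v\in U\mid M_v)=\frac1{1+Y_v}.\tag{13}$$
Theorem 1.1 controls the mean of this quantity. The adaptive perturbations in (8) show that it is also concentrated.

**Lemma 4.1.** *For every fixed $\eta>0$, we have $\sum_v\mathbb P(xY_v>1+\eta)=o(n)$.*

*Proof.* Work under $\tilde\nu$. Let $\hat Y_v$ be $2^{k-1}\lambda$ times the number of edges $e\ni v$ all of whose other vertices are singleton blocks with times greater than $1/2$.

By linearity, given $M$, this number is binomial with parameters $m$ and $2^{1-k}$, where $\lambda m\in\{Y_v,Y_v-\lambda\}$. It is also independent of $u_v$ given $M$.

Put $\psi(y)=(1-x(1+y))_+$. Then
$$\mathbb E\big[\,|\psi(\hat Y_v)-\psi(Y_v)|\ \big|\ M\big]=O(\sqrt x).$$
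Indeed, for $Y_v\le2/x$ this holds because $\psi$ is $x$-Lipschitz and $\hat Y_v$ has conditional variance $O(Y_v)$. For $Y_v>2/x$ it follows from Chebyshev's inequality.

Apply (8) with $s=1/2$ and $g_v=\psi(\hat Y_v)$. Since $\mathbb E|U|=O(nx)$, we obtain
$$\sum_v\mathbb E\big[\psi(Y_v)(\mathbf 1_{v\in U}-x)\big]\le o(nx).$$
Put $\zeta_v=1/(x(1+Y_v))$. By (13), this says that $\sum_v\mathbb E[(\zeta_v-1)_+^2/\zeta_v]=o(n)$.

Also $\sum_v\mathbb E\zeta_v=\mathbb E|U|/x=(1+o(1))n$. Cauchy–Schwarz gives $\sum_v\mathbb E(\zeta_v-1)_+=o(n)$, and hence $\sum_v\mathbb E|\zeta_v-1|=o(n)$. The lemma follows by Markov's inequality. ∎

### 4.2. The Variance Formula

Unless stated otherwise, sums over $e$ and $f$ in this subsection range over the free edges of $M$. For a free edge $e$, write $\nabla_e\Phi(M)=\Phi(M+e)-\Phi(M)$. Given numbers $\phi_e(M)$, defined whenever $e$ is free in $M$, set
$$W_\phi=\sum_{e\in M}\phi_e(M-e)-\lambda\sum_e\phi_e(M).$$

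**Lemma 4.2.** *For every function $\Phi$ of the matching,*
$$\mathbb E[\Phi W_\phi]=\lambda\,\mathbb E\sum_e\phi_e\nabla_e\Phi.\tag{14}$$
*Moreover, with the last sum taken over ordered pairs,*
$$\mathbb EW_\phi^2=\lambda\big(1-(k-1)\lambda\big)\mathbb E\sum_e\phi_e^2+\mathbb E\sum_{v\in U}\Big(\lambda\sum_{e\ni v}\phi_e\Big)^2+\lambda^2\,\mathbb E\sum_{e\cap f=\emptyset}\nabla_f\phi_e\,\nabla_e\phi_f.\tag{15}$$

*Proof.* Since $\nu(M+e)=\lambda\nu(M)$, every function $\Psi$ satisfies
$$\mathbb E\sum_{e\in M}\Psi(M-e,e)=\lambda\,\mathbb E\sum_e\Psi(M,e).\tag{16}$$
This gives (14). For a free edge $e$,
$$\nabla_eW_\phi=\phi_e+\lambda\sum_{f\cap e\ne\emptyset}\phi_f+\sum_{f\in M}\nabla_e\phi_f(M-f)-\lambda\sum_{f\cap e=\emptyset}\nabla_e\phi_f.$$
Take $\Phi=W_\phi$ in (14), and apply (16) to the sum over $f\in M$. The last two terms then combine into the last term of (15). By linearity,
$$\sum_{e\cap f\ne\emptyset}\phi_e\phi_f=\sum_{v\in U}\Big(\sum_{e\ni v}\phi_e\Big)^2-(k-1)\sum_e\phi_e^2,$$
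which gives the other two terms. ∎

*Proof of Theorem 1.2(a).* Fix $\eta\in(0,1)$. Let $\chi$ equal $1$ on $[0,1+\eta]$, equal $0$ on $[1+2\eta,\infty)$, and be linear in between. Take
$$\phi_e=\prod_{v\in e}\chi(xY_v).$$
By (14), $\mathbb EW_\phi=0$. For $v\in e\in M$ we have $Y_v(M-e)=Y_v(M)$. So (14), (16) and Lemma 4.1 give
$$\mathbb E\big[|M|W_\phi\big]=\mathbb E\sum_{e\in M}\phi_e(M-e)=(1-o(1))\,n/k.$$

We now bound the three terms of (15). By (16), the expected number of free edges is $\mathbb E|M|/\lambda\le n/(k\lambda)$. So the first term is $O(n)$. For $v\in U$,
$$\lambda\sum_{e\ni v}\phi_e\le\chi(xY_v)Y_v\le(1+2\eta)/x,$$
so the second term is at most $(1+2\eta)n/x$.

For the third term, adding $f$ changes each $Y_v$ with $v\in e$ by at most $k\lambda$. Hence $|\nabla_f\phi_e|=O_\eta(x)$. The product $\nabla_f\phi_e\nabla_e\phi_f$ vanishes unless some free edge meets both $e$ and $f$, and every $v\in e\cup f$ has $Y_v\le(1+2\eta)/x+k\lambda$. For each $e$ this leaves $O(x^{-2})$ choices of $f$. So the third term is $O_\eta(n)$.

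By Cauchy–Schwarz,
$$\operatorname{Var}|M|\ge\frac{\big(\mathbb E[|M|W_\phi]\big)^2}{\mathbb EW_\phi^2}\ge\frac{1-o(1)}{1+2\eta}\cdot\frac{nx}{k^2}.$$
Since $\eta$ is arbitrary, this proves (a). ∎

*Proof of Theorem 1.2(b).* By (14), the operator $\Phi\mapsto W_{\nabla\Phi}$ is self-adjoint on $L^2(\nu)$, and its kernel consists of the constants. So there is $\phi=\nabla\Phi$ with $W_\phi=|M|-\mathbb E|M|$.

For this choice $\nabla_f\phi_e=\nabla_e\phi_f$, so the last term of (15) is nonnegative. The first is also nonnegative when $\lambda\le1/(k-1)$. Therefore
$$\mathbb E\sum_{v\in U}\Big(\lambda\sum_{e\ni v}\phi_e\Big)^2\le\operatorname{Var}|M|.$$
By (14) and Cauchy–Schwarz,
$$\operatorname{Var}|M|=\frac1k\,\mathbb E\sum_{v\in U}\lambda\sum_{e\ni v}\phi_e\le\frac1k\sqrt{\mathbb E|U|\cdot\operatorname{Var}|M|}.$$
Thus $\operatorname{Var}|M|\le\mathbb E|U|/k^2$. Combine this with Theorem 1.1 and part (a). ∎

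### 4.3. A Counterexample to the Variance Conjecture

We attach gadgets to a hypergraph with two competing phases, and tune them until the phases coexist.

The hard-core measure of activity $z$ on a graph gives an independent set $I$ probability proportional to $z^{|I|}$. We use the following known theorem. It follows from the first moment analysis of Mossel, Weitz and Wormald [18] and the second moment analysis of Galanis, Štefankovič and Vigoda [7, 8].

**Theorem 4.3** ([18, 7, 8]). *Let $\Delta\ge3$ and $z>\lambda_c(\Delta)$. There are $\alpha>\beta$ such that for every small $\delta>0$ there is $c_0>0$ with the following property. Let $G$ be a random simple $\Delta$-regular bipartite graph with parts $G_1,G_2$ of size $N$. Let $\mathcal A$ and $\mathcal B$ be the events that $(|I\cap G_1|,|I\cap G_2|)/N$ is coordinatewise within $\delta$ of $(\alpha,\beta)$ and of $(\beta,\alpha)$, respectively. With probability tending to one over $G$, the hard-core measure of activity $z$ satisfies*
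$$\mathbb P(\mathcal A)\ge e^{-o(N)},\qquad\mathbb P(\mathcal B)\ge e^{-o(N)},\qquad\mathbb P\big((\mathcal A\cup\mathcal B)^c\big)\le e^{-c_0N}.$$

A *gadget* is a linear $k$-uniform hypergraph with a root of degree $d-1$, in which all other vertices have degree $d$. Its *value* $a$ is the probability that the root is uncovered. A dot denotes the derivative $\lambda\,\partial/\partial\lambda$, taken with the hypergraph held fixed.

A *pendant* at a vertex $v$ is a new edge consisting of $v$ and the roots of $k-1$ new disjoint gadgets. Its *weight* is $\lambda$ times the product of their values. Let $m_v$ be one plus the total weight of the pendants at $v$.

Suppose that pendants are attached to a hypergraph $H_0$. The matchings whose restriction to $H_0$ is $M_0$ then have total weight
$$K\,\lambda^{|M_0|}\prod_{v\text{ missed by }M_0}m_v,\tag{17}$$
where $K$ is the product of the partition functions of the gadgets. In particular, a single vertex $v$ with $d-1$ pendants is a gadget of value $1/m_v$.

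**Lemma 4.4.** *For every large $d$ coprime to $k$, there are gadgets $A$ and $B$ with*
$$a_A=1+O(1/d),\quad \frac{\dot a_A}{a_A}=O(1/d),\qquad a_B=\frac{1+O(1/d)}{\lambda d},\quad \frac{\dot a_B}{a_B}=-1+O(1/d).$$

The proof is in Appendix A.

*Proof of Theorem 1.2(c).* Put $\Delta=k-1$. Choose an integer $j$ so large that
$$y_0:=\frac{\lambda}{1+j\lambda}<\frac12\qquad\text{and}\qquad z:=\frac\lambda{1+y_0}>\lambda_c(\Delta).$$
Put $y_1=\lambda/(1+j\lambda)^2$ and $\gamma=y_1/(1+y_0)\in(0,1)$. Apply Theorem 4.3 with a fixed small $\delta\le\gamma(\alpha-\beta)/16$. We take $d$ large, and then $N$ large.

*The pendants.* We use the four types below. The gadget $C$ is a single vertex with $j$ strong and $d-1-j$ weak pendants.

| Type | Gadgets | Weight $y$ | $\dot y$ |
|---|---|---|---|
| weak | all $B$ | $O(d^{-2})$ | $O(d^{-2})$ |
| medium | one $B$, the rest $A$ | $1/d+O(d^{-2})$ | $O(d^{-2})$ |
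| strong | all $A$ | $\lambda+O(1/d)$ | $\lambda+O(1/d)$ |
| special | one $C$, the rest $A$ | $y_0+O(1/d)$ | $y_1+O(1/d)$ |

The first three rows follow from Lemma 4.4. They show that $1/a_C=1+j\lambda+O(1/d)$ and that $1/a_C$ has derivative $j\lambda+O(1/d)$. This gives the last row.

*The hypergraphs.* Take a graph $G$ satisfying the conclusion of Theorem 4.3. The vertices of $H_0$ are the edges of $G$, together with a private vertex $\hat g$ for each $g\in V(G)$. For each $g$, the hypergraph $H_0$ has an edge $e_g$ consisting of $\hat g$ and the $k-1$ edges of $G$ at $g$. Then $H_0$ is linear, and its matchings correspond to the independent sets $I$ of $G$.

Attach one special pendant to $\hat g$ for each $g\in G_2$. For $0\le i\le N$, attach $\lfloor y_0d-\sqrt d\rfloor$ medium pendants to $i$ of the vertices $\hat g$ with $g\in G_1$, and $\lfloor y_0d+\sqrt d\rfloor$ medium pendants to the other $N-i$. Raise all degrees to $d$ with weak pendants. The result $H^{(i)}$ is linear and $d$-regular, and has $n=O_d(N)$ vertices.

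By (17), the set $I$ has probability proportional to $\prod_{g\in I}z_g$, where $z_g=\lambda/\prod_{v\in e_g}m_v$. Put $\kappa=d^{-1/2}/(1+y_0)$. The table gives
$$z_g=ze^{\pm\kappa+O(1/d)},\qquad \dot z_g/z_g=1+O(1/d)\qquad(g\in G_1),$$
$$z_g=ze^{O(1/d)},\qquad \dot z_g/z_g=1-\gamma+O(1/d)\qquad(g\in G_2).$$
The plus sign applies to the $i$ vertices with fewer medium pendants.

*Tuning.* All activities are $ze^{O(d^{-1/2})}$. For large $d$, Theorem 4.3 therefore gives $\mathbb P(\mathcal A\cup\mathcal B)\to1$ as $N\to\infty$, uniformly in $i$.

In $H^{(N)}$ the weight of $I$ is $z^{|I|}\exp(\kappa|I\cap G_1|+O(N/d))$. So
$$\frac{\mathbb P(\mathcal A)}{\mathbb P(\mathcal B)}\ge\exp\big(\kappa(\alpha-\beta-2\delta)N-O(N/d)-o(N)\big)>1.$$
In the same way, this ratio is less than $1$ in $H^{(0)}$.

Passing from $i$ to $i+1$ multiplies each weight $\prod_{g\in I}z_g$ by a factor in $[1,2]$. Hence for some $i$ the ratio lies in $[1/2,2]$. For this $i$, both $\mathcal A$ and $\mathcal B$ have probability at least $1/4$.

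*The variance.* The conditional mean of $|M|$ given $I$ is the logarithmic derivative of (17). So there is a number $K'$, not depending on $I$, such that
$$\mathbb E\big[|M|\ \big|\ I\big]=K'+\sum_{g\in I}\frac{\dot z_g}{z_g}=K'+|I\cap G_1|+(1-\gamma)|I\cap G_2|+O(N/d).$$
Every value of this function on $\mathcal A$ exceeds every value on $\mathcal B$ by at least
$$\gamma(\alpha-\beta)N-4\delta N-O(N/d)\ge\tfrac12\gamma(\alpha-\beta)N.$$
Therefore $\operatorname{Var}|M|\ge\gamma^2(\alpha-\beta)^2N^2/64\ge cn^2$, where $c>0$ depends on $k$, $\lambda$ and $d$. ∎

**Remark 4.5.** Given $I$, the pendants at different vertices of $H_0$ are independent and have bounded size. So $|M|$ has conditional variance $O_d(N)$. In these examples $|M|$ is therefore concentrated on two intervals at distance of order $n$, and it is not asymptotically normal. This contrasts with Kahn's normal law for matchings in graphs [11].

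## Appendix A. Constructing the Gadgets

*Proof of Lemma 4.4.* The recursion used here is that of Lee [15]. We include a full proof because we also need its derivative.

*A first gadget.* The axis-parallel lines of $\{1,\dots,k\}^d$ form a $d$-regular linear $k$-uniform hypergraph. Deleting one line leaves $k$ vertices of degree $d-1$.

Since $\gcd(k,d)=1$, there are positive integers $r,s$ with $rk=sd(k-1)+1$. Take $r$ disjoint copies of the hypergraph with one line deleted. Add $s$ new vertices, and place each in $d$ new edges. Fill each new edge with $k-1$ of the deficient vertices, using none twice. The result is linear, and exactly one deficient vertex remains. So it is a gadget $R$.

*Leaving the fixed point.* Consider a vertex with $d-1$ pendants, all made from a gadget of value $a$. It is a gadget of value
$$T(a)=\frac1{1+\lambda(d-1)a^{k-1}}.$$
Let $a_*$ be the fixed point of $T$. We claim that some gadget has value different from $a_*$.

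Supp ose that $R$ has value $a_*$, and put $y_*=\lambda a_*^{k-1}$. Take vertices $v_0,v_1,v_2$. Join each pair by an edge whose other $k-2$ vertices are roots of new copies of $R$. Add pendants made from $R$ until $v_0$ has degree $d-1$ and $v_1,v_2$ have degree $d$.

After $v_0$ and its edges are deleted, each of $v_1,v_2$ is uncovered with probability $\tilde a$, where
$$\frac1{\tilde a}=1+(d-2)y_*+\frac{\lambda a_*^{k-2}}{1+(d-2)y_*}>1+(d-1)y_*=\frac1{a_*}.$$
The gadget rooted at $v_0$ therefore has reciprocal value
$$1+(d-3)y_*+2\lambda a_*^{k-2}\tilde a<1/a_*.$$
This proves the claim.

*Iteration.* Start from a gadget of value $a_0\ne a_*$, and construct gadgets of values $a_{t+1}=T(a_t)$. Since $T$ is injective, no $a_t$ equals $a_*$. For large $d$ we have $|T'(a_*)|=(k-1)(1-a_*)>1$, so the sequence cannot converge to $a_*$.

The map $T\circ T$ is increasing. Hence the even and odd subsequences converge to two distinct limits $a_+>a_-$, which $T$ exchanges. These limits satisfy
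$$(1-a_+)a_+^{k-2}=\lambda(d-1)(a_+a_-)^{k-1}=(1-a_-)a_-^{k-2}.$$
The function $(1-a)a^{k-2}$ is strictly increasing on $[0,1/2]$, so $a_+>1/2$. Applying $T$ three times gives, in turn,
$$a_-=O(1/d),\qquad a_+=1-O(1/d),\qquad a_-=\frac{1+O(1/d)}{\lambda d}.$$

The logarithmic derivatives $b_t=\dot a_t/a_t$ satisfy
$$b_{t+1}=-(1-a_{t+1})\big(1+(k-1)b_t\big).$$
Two steps of this recursion form an affine map whose coefficients converge along each parity class of $t$. The limiting slope is $(k-1)^2(1-a_+)(1-a_-)=O(1/d)$. So the even and odd subsequences of $(b_t)$ converge, and their limits satisfy
$$b_\pm=-(1-a_\pm)\big(1+(k-1)b_\mp\big).$$
It follows that $b_+=O(1/d)$ and $b_-=-1+O(1/d)$. Two consecutive gadgets far enough along the sequence serve as $A$ and $B$. ∎
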